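\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L^+}
\begin{document}

\title{Legendre symbols with non-negative partial sums\\ and the random model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\LL$ be the set of primes whose Legendre symbol has no negative partial sum. We prove that
\[
|\LL\cap[1,x]|\ll \frac{x}{(\ln x)^{1.163}}.
\]
More generally, we show that any bound $(\ln N)^{-c}$ for the probability that a random completely multiplicative function has non-negative sums up to $N$ gives the bound $(\ln x)^{-c+o(1)}$ for the relative density of $\LL$.
\end{abstract}

\section{Introduction}

For an odd prime $p$ put $\chi_p(n)=\left(\frac np\right)$. As in \cite{BCC}, let $\LL$ be the set of $p$ such that $\sum_{n\le t}\chi_p(n)\ge0$ for every $t$. For these primes neither the Fekete polynomial nor $L(s,\chi_p)$ vanishes in $(0,1)$. The work of Baker and Montgomery \cite{BM} shows that such characters are rare, and Kalmynin \cite{Kal} gave a rate.

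\begin{theorem}[Kalmynin]
We have $|\LL\cap[1,x]|\ll\pi(x)(\ln\ln x)^{-c+o(1)}$ with $c\approx0.0368$.
\end{theorem}

He also conjectured that the relative density is $(\ln\ln x)^{-1+o(1)}$. Klurman, Lamzouri and Munsch \cite{KLM} disproved the analogue for fundamental discriminants, for which they obtained the bound $\exp(-c\ln\ln x/\ln\ln\ln x)$. They remark that their method extends to primes if there are no Landau--Siegel zeros; a proof of that hypothesis is claimed in \cite{OAI}. For discriminants, a bound $(\ln x)^{-c}$ with a small unspecified $c>0$ has been announced by Angelo, Soundararajan and Xu (see \cite{AX,KLM}). We have not seen that work.

Let $f$ be the completely multiplicative function whose values at primes are independent uniform signs, and let
\[
m(N)=\PP\Big(\sum_{n\le t}f(n)\ge0\text{ for all }t\le N\Big),\qquad
\theta=\liminf_{N\to\infty}\frac{\ln(1/m(N))}{\ln\ln N}\in[0,\infty].
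\]
Theorem 1 comes from the inequality $\theta\ge 0.0368\ldots$, proved in \cite{Kal}, and one logarithm is lost in passing from $f$ to $\chi_p$. We remove this loss, with no loss in the exponent, and we also improve the bound for $\theta$.

\begin{theorem}
For every $c<\theta$ we have
\[
|\LL\cap[1,x]|\ll_c\frac{\pi(x)}{(\ln x)^{c}}.
\]
Moreover $\theta>0.163$, so one can take $c=0.163$.
\end{theorem}

In particular, Kalmynin's conjecture is false. The proof uses no information on zeros of Dirichlet $L$-functions other than $\zeta(s)$. We expect $\theta$ to be the true exponent for $\LL$, but we prove no lower bound, and the question whether $\LL$ is infinite (see \cite{Kal,Kuch}) is left open.

Several ideas are borrowed. Playing positivity against the maximum of a random Euler product is Kalmynin's idea, based on Harper's work \cite{H13}; for the comparison of such maxima with trees see \cite{ABH}. Constraints coming from many scales are used in \cite{BM,KLM,AX}, and a bias towards $f(q)=1$ is used in \cite{Kuch}. Conditioning on small primes goes back to Hal\'asz \cite{Hal} and was developed by Harper \cite{H20}. Characteristic functions are compared by moments in \cite{LLR,KLM}, and prime conductors are majorized by sieve weights in \cite{BP}. The last step of our reduction is the ``sprinkling'' of percolation theory.

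\section{From Legendre symbols to random functions}

Kalmynin's reduction is the inequality $|\LL\cap[1,x]|\ll\pi(x)m(0.5\ln x)$. We replace it by the following one.

\begin{theorem}
For all fixed $\varepsilon\in(0,1)$ and $A>0$,
\[
|\LL\cap[1,x]|\ll\pi(x)\Big((\ln x)^{\varepsilon}\,m\big(e^{(\ln x)^{1-\varepsilon}}\big)+(\ln x)^{-A}\Big).
\]
\end{theorem}

At this length there are far more sign patterns than primes $p\le x$, so equidistribution cannot be used. Instead we couple $\chi_p$ with a random function having the same low frequencies. We then resample the high frequencies and change a few values from $-1$ to $+1$. If $\chi_p$ has non-negative sums, then with probability about $1/2$ or more so does the resulting function.

\medskip\noindent\textbf{Notation.} Fix $\delta\in(0,1)$ and $C_0\ge2$. Let $T\to\infty$ through powers of two, and put
\[
N=e^T,\qquad \ell=\ln T,\qquad \Lambda=T^{C_0}.
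\]
Let $R$, $B$, $V_0$ be the largest powers of two not exceeding $T^\delta$, $e^{\sqrt\ell}$, $\ell^3$ respectively. Given $x$, we take the largest $T$ with $TR^{40}\le\ln x$, so that $\ln x\asymp TR^{40}$. The letter $q$ denotes primes up to $N$. The letters $U,V$ denote powers of two with $1\le U\le T/\ell^3$ and $1\le V\le T$. Implied constants may depend on all fixed parameters.

A statement holds \emph{typically} if it fails with probability $O_A(T^{-A})$ for every $A$. All our bounds are uniform, so we may combine $T^{O(1)}$ typical statements. We write $X\lesssim Y$ if, for each fixed $\eta>0$, typically $X\le T^\eta Y$. We write $X\approx Y$ if $X\lesssim Y\lesssim X$.

For a completely multiplicative $g$ with values in $\{0,\pm1\}$ put
\[
F_g^V(s)=\prod_{\ln q\le V}\Big(1-\frac{g(q)}{q^{1/2+s}}\Big)^{-1},\qquad F_g=F_g^T,\qquad
M_g(u)=e^{-u/2}\sum_{n\le\min(e^u,N)}g(n).
\]
Let $\widehat M_g(s)=\int_0^\infty M_g(u)e^{-su}du$. The function $M_{g,U}(u)=e^{-u/U}M_g(u)$ then has Fourier transform $\widehat M_g(1/U+it)$.

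\medskip
By the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, there are weights $|\beta_d^\pm|\le1$, supported on $d\le x^{1/4}$ dividing $\prod_{q>2}q$, with two properties. The sums $\sum_{d\mid n}\beta_d^\pm$ bound from above and below the indicator of the integers with no odd prime factor up to $N$, and
\[
\sum_d\frac{\beta^\pm_d}{d}=\big(1+O(e^{-R^{40}/4})\big)\prod_{q>2}\Big(1-\frac1q\Big).
\]
Choose an odd $\mathbf n\le x$ at random, with probability proportional to $\sum_{d\mid\mathbf n}\beta_d^+\ge0$. Let $\chi(r)=\left(\frac r{\mathbf n}\right)$ be the Jacobi symbol, and let $\mathcal P$ be the event that $M_\chi\ge0$ everywhere.

\begin{lemma}
We have $|\LL\cap[1,x]|\ll N+\pi(x)R^{40}\PP(\mathcal P)$. Typically $\chi(q)\ne0$ for all $q$. If $r\le x^{1/8}$ has no prime factor above $N$, then $\E\chi(r)=1+O(e^{-R^{40}/4})$ when $r$ is a square, and $\E\chi(r)\ll x^{-1/2}$ otherwise.
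\end{lemma}
\begin{proof}
The total weight is $\asymp x/T$, and every prime in $(N,x]$ has weight at least $1$. This gives the first claim. Comparing the upper and lower sieves, we see that $\mathbf n$ has a prime factor up to $N$ with probability $O(e^{-R^{40}/4})$. This gives the second claim and the case of squares. If $r$ is not a square, then $n\mapsto\left(\frac rn\right)$ on odd $n$ is a non-principal character modulo $4r$. Its weighted sum is therefore $O(x^{1/4}r)$.
\end{proof}

Expanding the power and applying Lemma 1, we get, for $g\in\{\chi,f\}$ and $N^{2k}\le x^{1/8}$,
\begin{equation}\label{mom}
\E\Big|\sum_qa_qg(q)\Big|^{2k}\ll\Big(k\sum_q|a_q|^2\Big)^k.
\end{equation}
Wiener integrals satisfy the same bound. For either kind of linear form $X$, we write $\|X\|$ for the $L^2$-norm of its coefficients.

\begin{lemma}
Let $X(t)$ be a linear form of either kind, depending smoothly on $t$ in an interval $I\subset[-\Lambda,\Lambda]$. If $\|X(t)\|\le\Delta$ and $\|X'(t)\|\le T^{O(1)}\Delta$ on $I$, then typically $\sup_I|X|\le\ell^{3/5}\Delta$.
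\end{lemma}
\begin{proof}
For any $t_0\in I$ we have
\begin{equation}\label{sob}
\sup_I|X|^{2k}\le|X(t_0)|^{2k}+2k\int_I|X|^{2k-1}|X'|\,dt .
\end{equation}
Take $k=\lceil\ell^{1.1}\rceil$. By \eqref{mom} and H\"older's inequality, the expectation is at most $T^{O(1)}(k\Delta^2)^k$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}
Let $g\in\{\chi,f\}$ and let $\sigma\in[\ell^3/T,1]$ be given. Typically, for all $s=\sigma+it$ with $|t|\le\Lambda$,
\[
|\ln F_g(s)|\ll\ell^{1.1},\qquad \widehat M_g(s)=\frac{F_g(s)}{s+1/2}+O(e^{-\ell^2/7}).
\]
\end{lemma}
\begin{proof}
Let $P(s)$ be the part of the Dirichlet series for $\ln F_g(s)$ supported on prime powers up to $N^3$. Then $\ln F_g=P+O(N^{-1/2})$, and $|P|\ll\ell^{1.1}$ by Lemma 2. Put $K=\lceil\ell^2\rceil$ and $E=\sum_{j\le K}P^j/j!$, so that $F_g=E+O(e^{-\ell^2})$.

Since $(s+\frac12)\widehat M_g(s)=\sum_{n\le N}g(n)n^{-1/2-s}$, we have
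\[
E(s)-(s+\tfrac12)\widehat M_g(s)=\sum_{n\le N^{3K}}c(n)g(n)n^{-1/2-s}.
\]
Here $|c(n)|\le1$ and $n$ has no prime factor above $N$. Also $c(n)=0$ if $n\le N$ and $\Omega(n)\le K$. Hence $|c(n)|n^{-\sigma}\le e^{-\ell^2/6}(6/5)^{\Omega(n)}$. By Lemma 1, this polynomial and its derivative have mean square
\[
\ll T^{O(1)}e^{-\ell^2/3}\prod_q\sum_{j\ge0}(2j+1)\Big(\frac{36}{25q}\Big)^j+x^{-1/4}\ll T^{O(1)}e^{-\ell^2/3}.
\]
It remains to use \eqref{sob} with $k=1$ and Markov's inequality.
\end{proof}

\begin{lemma}
One can define $\chi$ and $f$ on one probability space so that typically $\chi(q)=f(q)$ for all $q\le R^4$, and
\[
F_\chi(1/U+it)=\big(1+O(1/R)\big)F_f(1/U+it)\qquad\text{for all $U$ and all }|t|\le2R/U.
\]
\end{lemma}
\begin{proof}
Put $G_g(s)=\sum_qg(q)q^{-1/2-s}$. Let $Y(g)\in\mathbb R^d$ list the values $g(q)$ for $q\le R^4$, and the real and imaginary parts of $G_g((1+ij/R^2)/U)$ for all $U$ and all integers $|j|\le2R^3$. With $Q=R^5$, we have $d\le Q$ and $Y(g)=\sum_qg(q)a_q$, where $\sum_q|a_q|^2\le Q$.

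Let $|\xi|\le Q^2$, so that $\sum_q(\xi\cdot a_q)^2\le Q^5$. Expand $e^{i\xi\cdot Y}$ by Taylor's formula with remainder of order $2k$, where $k=Q^6$. By \eqref{mom} and Lemma 1,
\[
\big|\E e^{i\xi\cdot Y(\chi)}-\E e^{i\xi\cdot Y(f)}\big|
\ll\frac{(kQ^5)^k}{(2k)!}+e^{-R^{40}/4}\,\E e^{\sum_q|\xi\cdot a_q|f(q)}+x^{-1/4}\ll e^{-Q^6}.
\]
Add to each of $Y(\chi)$ and $Y(f)$ an independent Gaussian vector with covariance $Q^{-2}I$. By Fourier inversion, the densities of the two sums differ everywhere by
\[
\ll e^{-Q^6}(2Q^2)^Q+e^{-Q^2/4}(4Q)^Q\ll e^{-Q^2/5}.
\]
Both sums typically lie in $[-Q,Q]^d$. So their total variation distance is $O_A(T^{-A})$, and they can be coupled to be typically equal. Then typically $\|Y(\chi)-Y(f)\|_\infty\le2\ell/Q$, which proves the first claim.

By Lemma 2, $|G_g'(1/U+it)|\le\ell U$ for both functions. Hence $|G_\chi-G_f|\ll\ell R^{-2}$ in the stated range. Squares of primes contribute equally to $\ln F_\chi$ and $\ln F_f$, and the contributions of higher powers differ by $O(\sum_{q>R^4}q^{-3/2})$.
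\end{proof}

\section{Random Euler products}

This section concerns $f$ only. We omit the subscript $f$ and put $\F_V(t)=|F^V(it)|$.

\begin{lemma}
The following hold uniformly for $|t|\le\Lambda$.
\begin{itemize}
\item[(a)] $|F^V(1/U+it)|\approx\F_{\min(U,V)}(t)$.
\item[(b)] $\F_V(t)\approx\F_{V'}(t)$ for powers of two $V'\in[V/B,V]$, and $\F_V(t)\approx1$ if $V\le B$.
\item[(c)] $\F_V(t)\approx\F_V(0)$ if $|t|\le B/V$.
\end{itemize}
\end{lemma}
\begin{proof}
In each case the logarithm of the ratio equals $\mathrm{Re}\sum_qc_q(t)f(q)q^{-1/2}+O(\sqrt\ell)$, where $\sum_q|c_q(t)|^2/q\ll\sqrt\ell$ by Mertens' estimates. By Lemma 2 it is typically $O(\ell^{0.85})$.
\end{proof}

Let $W$ be real Gaussian white noise on $(0,\infty)$ with intensity $dv/v$.

\begin{lemma}
One can couple $W$ with the values $f(q)$, $\ln q>V_0$, independently of the other values of $f$, so that typically
\[
\ln\frac{F^{V'}(s)}{F^V(s)}=\int_V^{V'}e^{-sv}dW(v)+\frac12\int_V^{V'}e^{-2sv}\frac{dv}v+O(e^{-c\ell^{3/2}})
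\]
for all $V_0\le V\le V'\le T$, $\mathrm{Re}\,s\ge0$ and $|s|\le2\Lambda$. Here $c>0$ is a constant.
\end{lemma}
\begin{proof}
By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, a simple random walk can be coupled with a standard Gaussian walk so that their maximal distance over $n$ steps exceeds $C\ln n+z$ with probability $O(e^{-cz})$. Apply this to the $f(q)$ with $\ln q>V_0$, and call the Gaussian steps $Z_q$. By partial summation, all partial sums of $(f(q)-Z_q)/\sqrt q$ are typically $O(Te^{-V_0/2})$.

Realize the partial sums of $Z_q/\sqrt q$ as values of a Brownian motion at the times $\sum_{V_0<\ln q\le v}1/q$. By the prime number theorem these times equal $\ln(v/V_0)+O(e^{-c\sqrt{V_0}})$. The modulus of continuity of Brownian motion now gives, typically,
\[
\sum_{V_0<\ln q\le v}\frac{f(q)}{\sqrt q}=\int_{V_0}^vdW+O(e^{-c\ell^{3/2}})\qquad(V_0\le v\le T).
\]
The lemma follows by partial summation, with the prime number theorem applied to the squares of primes.
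\end{proof}

\begin{lemma}
For powers of two $B\le V\le V'\le T$ we have
\[
\max_{|t|\le B/V}\F_{V'}(t)\gtrsim\frac{V'}V\,\F_V(0).
\]
\end{lemma}
\begin{proof}
By Lemma 5(b) we may assume that $V'=VB^n$ with $n\ge1$. Consider the points
\[
t=\frac1{V'}\sum_{k=1}^nj_kB^k\in\Big[\frac1V,\frac BV\Big],\qquad j_k\in\{1,\dots,B/2\},
\]
and put $Y(t)=\int_V^{V'}\cos(tv)\,dW(v)$. By Lemmas 5(c) and 6, it suffices to prove that $\max_t e^{Y(t)}\gtrsim B^n$.

If $k$ is the largest index at which $t$ and $t'$ have different digits, then $|t-t'|\ge B^k/(2V')$. Thus, with an absolute constant $C$,
\[
\E Y(t)^2=\frac n2\ln B+O(1),\qquad \E Y(t)Y(t')\le\frac{n-k}2\ln B+C.
\]
Let $Y^*(t)=\xi_0+\sum_{k=1}^n\xi_{j_k,\dots,j_n}$, where the $\xi$ are independent centred Gaussians. We give $\xi_0$ variance $C$, and the terms with $k\ge2$ variance $\frac12\ln B$. The term with $k=1$ has the variance $\frac12\ln B+O(1)$ that makes $\E Y^*(t)^2=\E Y(t)^2$. The covariances of $Y^*$ are at least those of $Y$. So Slepian's inequality \cite{Sle} gives $\PP(\max Y\le z)\le\PP(\max Y^*\le z)$.

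Choose $j_n,j_{n-1},\dots,j_1$ greedily. Each step takes the best of $B/2$ independent Gaussians. For fixed $\eta\in(0,1)$, the gain at a step is less than $(1-\eta)\ln B$ with probability at most $\exp(-B^\eta/2)$. Since typically $\xi_0\ge-\ell^{3/5}$, the lemma follows.
\end{proof}

For the next two lemmas we need Bonami's inequality \cite{Bon,Hal}. For $j\ge1$ and sums over squarefree $d$, it states that
\[
\Big(\E\Big|\sum_da_df(d)\Big|^{2j}\Big)^{1/j}\le\sum_d(2j-1)^{\omega(d)}|a_d|^2 .
\]

\begin{lemma}
Let $\psi$ be a non-random measurable function supported in $[-\Lambda,\Lambda]$, with $\psi(t)\ll(1+|t|)^{-1}$. Then
\[
\sup_{u\in\mathbb R}\Big|\int\psi(t)F(1/U+it)e^{iut}dt\Big|\lesssim1+\max_{V\le U}\Big(\frac1V\int|\psi(t)|^2\F_V(t)^2dt\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Write $F=F^{V_0}+\sum_{V_0\le V<T}(F^{2V}-F^V)$. The first term contributes $\lesssim1$ by Lemma 5. Fix $V$, condition on the $f(q)$ with $\ln q\le V$, and put $k(u)=\int\psi(t)F^V(1/U+it)e^{iut}dt$. The contribution of $F^{2V}-F^V$ is
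\[
X(u)=\sum_{n>1}f(n)n^{-1/2-1/U}k(u-\ln n),
\]
where $n$ is composed of primes in $(e^V,e^{2V}]$. Write $n=dr^2$ with $d$ squarefree, and note that $\sum1/r\ll1$. The inequalities of Minkowski, Bonami and Cauchy give
\[
\big(\E|X(u)|^{2j}\big)^{1/j}\ll Y(u):=\sum_{dr^2>1}\frac{(2j-1)^{\omega(d)}}{dr}\,|k(u-\ln(dr^2))|^2 .
\]
Clearly $\int Y\ll_j\|k\|_2^2$. Extracting one prime from $d$ or from $r$, we also get
\[
\sup Y\ll_j\sup_z\sum_{V<\ln q\le2V}\frac{|k(z-\ln q)|^2+|k(z-2\ln q)|^2}q\ll\frac{\|k\|_2^2}V.
\]
To see the last step, divide the line into intervals of length $1/\Lambda$. By the Brun--Titchmarsh inequality, the primes whose argument lies in a given interval have $\sum1/q\ll1/(\Lambda V)$. The suprema of $|k|^2$ over the intervals add up to at most $\Lambda\|k\|_2^2+2\|k\|_2\|k'\|_2\le3\Lambda\|k\|_2^2$.

The spectrum of $X$ lies in $[-\Lambda,\Lambda]$, so $\|X\|_\infty^{2j}\ll_j\Lambda\int|X|^{2j}$. Therefore
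\[
\E\|X\|_\infty^{2j}\ll_j\Lambda V\big(\|k\|_2^2/V\big)^j.
\]
As $j$ is arbitrary, $\|X\|_\infty\lesssim\|k\|_2/\sqrt V$. Plancherel's formula and Lemma 5(a) finish the proof.
\end{proof}

\begin{lemma}
Given $A,\eta>0$, there is $C>0$ such that, with probability $1-O(T^{-A})$,
\[
|M_{f,U}(u)-M_{f,U}(u')|\ll T^\eta U^C\big(|u-u'|+e^{-U}\big)^{1/8}
\]
for all $U$, all $u\in[U,2U]$ and all real $u'$.
\end{lemma}
\begin{proof}
Let $z=e^u$ and $z'=e^{u+w}\le N$, where $u\ge0$ and $0\le w\le1$. Then $\sum_{z<n\le z'}f(n)=\sum_dc_df(d)$, where $d$ is squarefree and $c_d$ counts the $r$ with $z<dr^2\le z'$. We have
\[
c_d\le\sqrt{z'/d},\qquad c_d\le1+(\sqrt{z'}-\sqrt z)/\sqrt d,\qquad \sum_dc_d\le z'-z+1.
\]
Hence $\sum c_d^2\ll z(1+u)(w+1/z)$ and $\sum(2j-1)^{2\omega(d)}c_d^2\ll_jz(1+u)^{O_j(1)}$. Bonami's inequality also shows that the $L^{2j}$-norm of $M(u)$ is $\ll(1+u)^{O_j(1)}$. With Cauchy's inequality we obtain
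\[
\big(\E|M(u+w)-M(u)|^{2j}\big)^{1/2j}\ll_j(1+u)^{C_j}(w+e^{-u})^{1/4}.
\]
Apply dyadic chaining on each interval $[a,a+1]\subset[0,T]$ with integer $a$, down to mesh $\asymp e^{-a}$. Within the last mesh, $M$ changes by $O(e^{-a/2})$. For $j\ge5$ it follows that the supremum of $|M(u)-M(u')|/(|u-u'|+e^{-a})^{1/8}$ on this interval has $L^{2j}$-norm $\ll_j(1+a)^{C_j}$.

Take $j$ large. With probability $1-O(T^{-A})$, all these suprema are at most $T^\eta(1+a)^{C_j}$. Summing increments, we also get $\sup|M_{f,U}|\ll T^\eta U^{C_j+1}$. These two bounds give the lemma.
\end{proof}

\section{Proof of Theorem 3}

Fix $A\ge1$ and $\alpha\in(0,1/2)$. Let $C$ be the constant of Lemma 9 for the parameters $2A+1$ and $\delta/100$, and take $\Lambda=T^{8C+16}$. Couple $\chi$, $f$ and $W$ as in Lemmas 4 and 6, and put
\[
\Sigma(U)=\F_U(0)/U .
\]
Fix an even Schwartz function $\phi\ge0$ with integral $1$ and $\phi>0$ on $[-1,1]$, such that $\widehat\phi$ is supported in $[-1,1]$ and positive in $(-1,1)$. Put $\phi_\lambda(u)=\lambda\phi(\lambda u)$. For $\lambda\le\Lambda$, Lemma 3 gives, typically,
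\begin{equation}\label{inv}
\phi_\lambda*M_{g,U}(u)=\frac1{2\pi}\int\widehat\phi(t/\lambda)\frac{F_g(1/U+it)}{1/2+1/U+it}e^{iut}dt+O(e^{-\ell^2/8}).
\end{equation}
This error term is negligible in all that follows.

\subsection*{Step 1. Consequences of positivity}

In this step we work on $\mathcal P$. By Lemmas 3, 4 and 5(a), for $s=1/U+it$ with $|t|\le2R/U$, typically
\begin{equation}\label{pos}
\frac{F_f(s)}{s+1/2}=\big(1+O(1/R)\big)\widehat M_\chi(s),\qquad|\widehat M_\chi(s)|\le\widehat M_\chi(1/U)\approx U\Sigma(U).
\end{equation}
In particular $\F_U(t)\lesssim\F_U(0)$ for $|t|\le\min(1,2R/U)$. So Lemma 7 gives $\Sigma(V)\lesssim\Sigma(U)$ when $B\le V\le U\le VR/B$. Iterate this $O(1/\delta)$ times, and use Lemma 5(b) for $V\le B$. We obtain
\begin{equation}\label{mono}
1\lesssim\Sigma(V)\lesssim\Sigma(U)\qquad(V\le U).
\end{equation}

Next we prove that
\begin{equation}\label{L2}
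\frac1U\int_{|t|\le R/U}\frac{\F_U(t)^2}{1+t^2}\,dt\lesssim\Sigma(U)^2.
\end{equation}
Put $\lambda=2R/U$ and
\[
H(V)^2=\frac1V\int\widehat\phi(t/\lambda)^2\frac{\F_V(t)^2}{1+t^2}\,dt,\qquad H=\max_{V\le U}H(V).
\]
For $V\le U$, the function $X=\phi_\lambda*M_{\chi,V}$ is non-negative, so $\|X\|_1=\widehat M_\chi(1/V)\approx V\Sigma(V)$. By \eqref{inv}, \eqref{pos} and Lemma 8,
\[
\|X\|_\infty\lesssim1+H+\lambda R^{-1}V\Sigma(V)\lesssim H+\Sigma(U).
\]
Plancherel's formula and \eqref{pos} now give
\[
H(V)^2\lesssim\frac{\|X\|_2^2}V\le\frac{\|X\|_\infty\|X\|_1}V\lesssim\big(H+\Sigma(U)\big)\Sigma(U).
\]
Taking the maximum over $V$, we get $H\lesssim\Sigma(U)$, which implies \eqref{L2}.

\subsection*{Step 2. Resampling the high frequencies}

Cut each interval $[2^i,2^{i+1}]$, $i\in\mathbb Z$, into $R$ cells of equal length. Let $\Pi$ be the orthogonal projection of $L^2(dv/v)$ onto the functions that are constant on cells. Let $\widetilde W$ be a copy of $W$ independent of $(\chi,f,W)$. Define a white noise $W'$ by
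\[
\int a\,dW'=\int\Pi a\,dW+\int(a-\Pi a)\,d\widetilde W .
\]
Put $f'(q)=f(q)$ for $\ln q\le V_0$. Sample the other values $f'(q)$ from the conditional law, given $W'$, of the coupling in Lemma 6. Then $(f',W')$ has the same law as $(f,W)$. We write $\F'_V$ for the products attached to $f'$.

Let $a(v)=e^{-sv}$, where $s=1/U+it$ and $|t|\le R^{1/3}/U$. Then $|a-\Pi a|\ll|s|ve^{-v/2U}/R$, so $a-\Pi a$ has norm $O(R^{-2/3})$. By Lemmas 2 and 6, typically
\begin{equation}\label{low}
F_{f'}(1/U+it)=\big(1+O(\ell R^{-2/3})\big)F_f(1/U+it)\qquad(|t|\le R^{1/3}/U).
\end{equation}

Now let $a(v)=e^{-itv}$ with $|t|\le\Lambda$, and let $V_0\le V\le T/\ell^3$. We have
\[
|a-\Pi a|\ll|t|v/R,\qquad|\Pi a|\ll R/(|t|v).
\]
Let $V_t$ be the largest power of two in $[V_0,V]$ with $|t|V_t\le R$; if there is none, put $V_t=V_0$. Then $a-\Pi a$ has bounded norm on $[V_0,V_t]$, and $\Pi a$ has bounded norm on $[V_t,V]$. Moreover $\int_{V_t}^V\cos(2tv)\,dv/v=O(1)$. Apply Lemma 2 on each interval where $V_t$ is constant. Together with Lemma 6, this gives
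\[
\F'_V(t)\lesssim\F_{V_t}(t)\,e^{Y(t)},\qquad\text{where } Y(t)=\int_{V_t}^V\cos(tv)\,d\widetilde W(v).
\]
Put
\[
J_V=\frac1V\int_{|t|\le\Lambda}\frac{\F_{V_t}(t)^2e^{2Y(t)}}{1+t^2}\,dt .
\]
We have $\E e^{2Y(t)}=\exp(2\int_{V_t}^V\cos^2(tv)\,dv/v)\ll V/V_t$. Split the integral according to the value of $V_t$. Use \eqref{L2} when $V_t>V_0$ and Lemma 5(b) when $V_t=V_0$. With \eqref{mono}, this shows that $\E(J_V\mid\chi,f,W)\lesssim\Sigma(V)^2$ on $\mathcal P$.

Let $\mathcal E$ be the event that $J_V\le4\ell\,\E(J_V\mid\chi,f,W)$ for all these $V$. There are at most $2\ell$ of them, so Markov's inequality gives
\begin{equation}\label{half}
\PP(\mathcal P\cap\mathcal E)\ge\tfrac12\PP(\mathcal P).
\end{equation}
On $\mathcal P\cap\mathcal E$ we have, for all $V\le T/\ell^3$,
\begin{equation}\label{high}
\frac1V\int_{|t|\le\Lambda}\frac{\F'_V(t)^2}{1+t^2}\,dt\lesssim\Sigma(V)^2 .
\end{equation}
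For $V<V_0$ this follows from Lemma 5(b).

\subsection*{Step 3. A small bias}

Independently for each $q>R$, set $f''(q)=1$ with probability $\alpha/\sqrt q$. In all other cases keep $f''(q)=f'(q)$. The law of $f''$ has density $\prod_{q>R}(1+\alpha f(q)/\sqrt q)$ with respect to that of $f$. The moment of order $1/\alpha$ of this density is at most $\prod_q\cosh(q^{-1/2})\ll T^{1/2}$. By H\"older's inequality, for every set $S$ of functions,
\begin{equation}\label{cost}
\PP(f''\in S)\ll T^{\alpha/2}\,\PP(f\in S)^{1-\alpha}.
\end{equation}
Thus \eqref{inv} and Lemma 8 hold for $f''$, and the conclusion of Lemma 9 holds for $f''$ with probability $1-O(T^{-A})$.

Let $\mathcal Q=\{q:f''(q)\ne f'(q)\}$. The primes $q>R$ belong to $\mathcal Q$ independently, with probabilities $\alpha/(2\sqrt q)$. We have
\[
F^V_{f''}=h^VF^V_{f'},\qquad h^V(s)=\prod_{q\in\mathcal Q,\ \ln q\le V}\frac{1+q^{-1/2-s}}{1-q^{-1/2-s}} .
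\]
Both $h=h^T$ and $\ln h$ are Laplace transforms of \emph{positive} measures. We call these $\gamma$ and $\kappa$ respectively. The measure $\kappa$ has mass $2/\sqrt q$ at $\ln q$ for each $q\in\mathcal Q$.

By Bernstein's inequality, for each given $s$ with $\mathrm{Re}\,s\ge0$, typically
\[
\ln h^V(s)=\alpha\sum_{R<q\le e^V}q^{-1-s}+O(1).
\]
The case $s=0$ bounds the derivative of $\ln h^V$ by $O(T\ell)$. So this holds simultaneously for all $s=it$ with $|t|\le\Lambda$. The prime number theorem, applied for $\ln q>V_0$, then gives
\begin{equation}\label{h}
h(1/U)\approx U^\alpha,\qquad|h^V(it)|\lesssim(1+1/|t|)^\alpha\quad(|t|\le\Lambda).
\end{equation}

We also have, typically,
\begin{equation}\label{kappa}
\int_{[a,a+w]}v\,d\kappa(v)\gg w\qquad(a\ge\ln R,\ \ w\ge R^{-1/3},\ \ a+w\le T).
\end{equation}
Indeed, divide $[\ln R,T]$ into intervals of length about $R^{-1/3}/3$. Huxley's theorem \cite{Hux} states that $\pi(y+z)-\pi(y)\sim z/\ln y$ for $y^{3/5}\le z\le y$. So the interval starting at $\ln y$ is expected to contain $\ln q$ for $\gg\sqrt y\,R^{-1/3}/\ln y\gg R^{1/7}$ primes $q\in\mathcal Q$. Chernoff's bound gives \eqref{kappa}.

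\subsection*{Step 4. The sums of $f''$ are non-negative}

We work on $\mathcal P\cap\mathcal E$, outside the exceptional events above. Put $M^*=\gamma*M_\chi\ge0$. Let $U_0$ be the power of two in $[2\ln R,4\ln R)$. Since $f'(q)=\chi(q)$ for $q\le R^4$, we have $M_{f''}(u)=M^*(u)\ge0$ for $u\le U_0$.

Now let $U\ge U_0$ and $u\in[U,2U]$, and put $\lambda=R^{1/3}/U$ and $M^*_U(z)=e^{-z/U}M^*(z)$. We first bound $\phi_\lambda*M_{f'',U}(u)$ from below. By \eqref{inv}, \eqref{pos}, \eqref{low} and \eqref{h},
\begin{equation}\label{err}
|\phi_\lambda*M_{f'',U}(u)-\phi_\lambda*M^*_U(u)|\lesssim\lambda R^{-2/3}h(1/U)\widehat M_\chi(1/U)\lesssim R^{-1/3}U^\alpha\Sigma(U).
\end{equation}

The identity $h'=(\ln h)'h$ means that $v\gamma=(v\kappa)*\gamma$. Since $M_\chi\ge0$, it follows that $zM^*(z)\ge((v\kappa)*M^*)(z)$. With \eqref{kappa}, this gives
\[
\phi_\lambda*M_U^*(u)\gg\lambda\int_u^{u+1/\lambda}M^*(z)\,dz\gg\frac1U\int_0^{U/2}M^*(z)\,dz .
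\]
The Laplace transform $\widehat{M^*}=h\widehat M_\chi$ satisfies
\[
\widehat{M^*}(U_0/U)\le\int_0^{U/2}M^*(z)\,dz+e^{-(U_0-1)/2}\,\widehat{M^*}(1/U).
\]
By \eqref{pos}, \eqref{h} and Lemma 5(b), both values of $\widehat{M^*}$ here are $\approx U^{1+\alpha}\Sigma(U)$. Since $e^{-U_0/2}\le1/R$, the integral is $\gtrsim U^{1+\alpha}\Sigma(U)$. Together with \eqref{err} and \eqref{mono}, this proves
\begin{equation}\label{signal}
\phi_\lambda*M_{f'',U}(u)\gtrsim U^\alpha\Sigma(U)\gtrsim1.
\end{equation}

It remains to show that $M_{f'',U}(u)-\phi_\lambda*M_{f'',U}(u)$ is smaller than this by a power of $T$. If $U^{C+1}\le T^{\delta/100}$, then Lemma 9 bounds the difference by
\[
O\big(T^{\delta/100}U^C(UR^{-1/3}+R^{-2})^{1/8}\big)=O(R^{-1/50}),
\]
which is enough.

Otherwise $U$ exceeds a fixed positive power of $T$. Lemma 9 and the choice of $\Lambda$ then give $M_{f'',U}(u)-\phi_\Lambda*M_{f'',U}(u)\ll1/T$. To the remaining part we apply Lemma 8 with
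\[
\psi(t)=\frac{\widehat\phi(t/\Lambda)-\widehat\phi(t/\lambda)}{1/2+1/U+it}\ll\frac{\min(1,|t|/\lambda)}{1+|t|}.
\]
By \eqref{h} we have $\min(1,|t|/\lambda)|h^V(it)|\lesssim1+\lambda^{-\alpha}$. So \eqref{high} and \eqref{mono} give
\[
|(\phi_\Lambda-\phi_\lambda)*M_{f'',U}(u)|\lesssim(1+\lambda^{-\alpha})\Sigma(U)=\big(U^{-\alpha}+R^{-\alpha/3}\big)U^\alpha\Sigma(U).
\]
This is again smaller than \eqref{signal} by a power of $T$. Hence $M_{f''}(u)>0$ in both cases.

\medskip
We have shown that on $\mathcal P\cap\mathcal E$, outside an event of probability $O(T^{-A})$, the sums of $f''$ are non-negative up to $N_1=\exp(T/\ell^3)$. By \eqref{half} and \eqref{cost},
\[
\PP(\mathcal P)\ll T^{\alpha/2}m(N_1)^{1-\alpha}+T^{-A}.
\]
Finally, $m(N_1)^{1-\alpha}\le T^{2A\alpha}m(N_1)+T^{-A}$, and $\ln N_1\ge(\ln x)^{1-41\delta}$ for large $x$. The number $A$ is arbitrary, and $\alpha$ and $\delta$ can be taken as small as we like after $A$ is chosen. Theorem 3 therefore follows from Lemma 1. \qed

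\section{Proof of Theorem 2}

The first assertion follows from Theorem 3 by taking $\varepsilon$ small and $A>c$. To bound $\theta$, it suffices by monotonicity to estimate $m(N)$ for $N=e^T$ with $T$ a power of two. We use the following Gaussian inequality (\cite[Theorem 1]{CDP}; see also \cite{KLS}).

\begin{lemma}
Let $X_1,\dots,X_n$ be jointly Gaussian, with mean $0$ and variance $1$, and suppose that their covariance matrix has norm at most $p$. Then, for every measurable $g\ge0$,
\[
\E\prod_jg(X_j)\le\prod_j\big(\E g(X_j)^p\big)^{1/p}.
\]
\end{lemma}

Suppose that $M_f\ge0$. By Lemma 3, for each given $\sigma\in[\ell^3/T,1]$, typically
\begin{equation}\label{pd}
|F(\sigma+it)|\le(1+o(1))\frac{|1/2+\sigma+it|}{1/2+\sigma}F(\sigma)\qquad(|t|\le1).
\end{equation}
Take $U$ to be the largest power of two not exceeding $T/\ell^3$. By \eqref{pd}, Lemma 5 and Lemma 7 with $V=B$, we have $\F_U(0)\gtrsim T$. Lemma 6 turns this into
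\begin{equation}\label{drift}
\int_{V_0}^UdW\ge\frac\ell2-o(\ell).
\end{equation}
This alone gives $\theta\ge1/8$. To go further, we also use \eqref{pd} with $t=3\sigma$ at all scales.

Put $\vartheta(z)=e^{-z}(1-\cos3z)\ge0$ and
\[
a=\int_0^\infty\vartheta(z)\frac{dz}z=\frac12\ln10,\qquad b=\int_0^\infty\vartheta(z)^2\frac{dz}z=\ln\frac{13}4-\frac14\ln10 .
\]
Let $v_j=Be^{j/\ell}$, $1\le j\le n$, be all such points up to $U$, so that $n\sim\ell^2$. Put $Z_j=\int_0^\infty\vartheta(v/v_j)\,dW(v)$. By Lemma 6, typically
\[
\ln F(1/v_j)-\ln|F((1+3i)/v_j)|=Z_j+\frac a2+o(1).
\]
Here the primes with $\ln q\le V_0$, and the ranges $v<V_0$ and $v>T$, contribute $o(1)$ by Lemma 2. So \eqref{pd} gives $Z_j\ge-a/2-o(1)$ for all $j$.

The function $K(v)=\ell^{-1}\sum_j\vartheta(v/v_j)$ is part of a Riemann sum for $a$. Hence $0\le K\le a+O(1/\ell)$ everywhere, and $K=a+O(1/\ell)$ on $[B\ell,U/\ell]$. Also $K$ decays at least quadratically outside $[B,U]$. Thus $K-a\mathbf 1_{[V_0,U]}$ has squared norm $O(\sqrt\ell)$ in $L^2(dv/v)$. By \eqref{drift}, typically $n^{-1}\sum_jZ_j\ge a/2-o(1)$.

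Put $X_j=Z_j/\sqrt b$ and $\rho=a/(2\sqrt b)=0.7413\ldots$. We have shown that $M_f\ge0$ typically implies
\[
\min_jX_j\ge-\rho-o(1),\qquad\frac1n\sum_jX_j\ge\rho-o(1).
\]
The covariances of the $X_j$ are non-negative, and their row sums are at most
\[
p:=\frac{a\ell}b\sup K=(4\rho^2+o(1))\ell .
\]
Apply Lemma 10 with $g(z)=e^{\tau z/p}\mathbf 1_{z\ge-\rho-o(1)}$, where $\tau>0$. If $\Phi$ is the standard normal distribution function, then Markov's inequality gives
\[
m(N)\le\Big(e^{-\tau\rho+\tau^2/2+o(1)}\Phi(\rho+\tau)\Big)^{n/p}+O(T^{-1}).
\]
Take $\tau=0.55$. Then $\tau\rho-\tau^2/2>0.2564$ and $\Phi(\rho+\tau)<0.9018$, so $-\ln\Phi(\rho+\tau)>0.1033$. Since $n/p\sim\ell/(4\rho^2)$ and $4\rho^2<2.1982$, we conclude that
\[
\theta\ge\frac{0.2564+0.1033}{2.1982}>0.163 .\qquad\qed
\]

\section{Conclusions}

The constant $0.163$ is unlikely to be the value of $\theta$. The table in \cite{Kal} gives $m(3)=0.75$ and $m(67)\approx0.43$. This corresponds to an exponent near $0.4$, although such data prove nothing. By Theorem 3, any improvement for random functions now passes to $\LL$ with the same exponent.

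It is natural to replace Kalmynin's conjecture by
\[
|\LL\cap[1,x]|=\frac{\pi(x)}{(\ln x)^{\theta+o(1)}} .
\]
Theorem 2 is the upper half of this statement. The lower half would require control of sums of length near $\sqrt p$. The moment estimates used here do not reach that range, and we have not been able to prove it.

\end{document}
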